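\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{tcs}{Topological Cauchy--Schwarz inequality}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\Mdot}{\dot{\mathcal M}}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}

\title[Positivity of the universal pairing, by counting]{Positivity of the universal pairing in $3$ dimensions, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calegari, Freedman and Walker proved that the Hermitian pairing defined by gluing
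compact oriented $3$-manifolds along a common boundary has no nonzero null vectors.
We give a short proof of this theorem and of their topological Cauchy--Schwarz
inequality.

Both follow from a rigidity statement about finite lists of gluings. In its proof, a
count of representations over a finite field takes the place of minimal surfaces and
Ricci flow, and one perturbation argument reassembles the geometric pieces.
\end{abstract}

\maketitle

\section{Introduction}

A topological quantum field theory evaluates a closed manifold by cutting it in two
and pairing vectors attached to the halves. If the theory is unitary, it cannot see a
linear combination of halves whose square length vanishes for formal reasons.
Freedman, Kitaev, Nayak, Slingerland, Walker and Wang \cite{FKNSWW} isolated this
obstruction by means of the \emph{universal pairing}, whose values are the glued
manifolds themselves. They showed that the obstruction is absent in dimensions at most
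two and present in dimension four, and Kreck and Teichner \cite{KT} found it in higher
dimensions. Dimension three was settled by Calegari, Freedman and Walker \cite{CFW}.

Here is the statement. Our $3$-manifolds are smooth, compact and oriented. For a closed
oriented surface $S$, possibly disconnected or empty, let $\Mdot(S)$ be the set of
$3$-manifolds with boundary $S$, up to orientation-preserving diffeomorphisms that are
the identity on $S$. Let $\M(S)$ be the complex vector space with this basis. We omit
$S$ from the notation when it is empty. Put $AB=A\cup_S\overline B$, and extend
$\langle A,B\rangle=AB$ to a sesquilinear map $\M(S)\times\M(S)\to\M$.

\begin{thmA}[\cite{CFW}]
For every $S$ and every nonzero $v\in\M(S)$ we have $\langle v,v\rangle\neq0$.
\end{thmA}

It is deduced in \cite{CFW} from the following stronger assertion.

\begin{tcs}[\cite{CFW}]
There is a function $c$ from $\Mdot$ to a totally ordered set such that
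$c(AB)<\max(c(AA),c(BB))$ for every $S$ and all distinct $A,B\in\Mdot(S)$.
\end{tcs}

The original proof constructs $c$ term by term and fills about eighty journal pages.
Two parts of it are especially long. One extends the volume inequality of Agol, Storm
and Thurston \cite{AST}, with its case of equality, to cusped manifolds; this uses
stable minimal surfaces and Ricci flow from singular initial metrics. The other builds
tensors with the right symmetry and positivity for every kind of geometric piece. We
prove both statements without either part, and without using any result of \cite{CFW}.
What we show is this.

\begin{thmB}
Let $A_i,B_i\in\Mdot(S_i)$ for $1\le i\le n$. If
$\sum_i\langle A_i-B_i,A_i-B_i\rangle=0$, then $A_i=B_i$ for every $i$.
\end{thmB}

There are three sources of economy.
\begin{itemize}
\item The hypothesis of Theorem B says that two lists of closed manifolds are
\emph{equal}. So any invariant can be summed over both, and there is no lexicographic
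order to maintain. The function $c$ is then obtained by linear algebra.
\item For hyperbolic pieces we count representations into $\mathrm{PGL}_2$ over a
finite field, weighted by a character of their volume. The count is an inner product.
Equality in the ordinary Cauchy--Schwarz inequality moves a representation of maximal
volume from one double to the other.
\item For the assembly we need only one explicit state sum that is strictly positive.
Positivity is an open condition, so every nearby state sum is positive too, and these
are enough to reconstruct the manifold.
\end{itemize}

Much is inherited. Diagonal dominance comes from \cite{FKNSWW}. From \cite{CFW} we take
the order of the decompositions, the use of the finite group theories of \cite{DW} to
detect compressions, the Euler characteristics and relative Euler numbers of Seifert
pieces, the real length spectrum, and the idea of reading a manifold from a generic
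tensor network. Reading a finite structure from a state sum goes back to Lov\'asz
\cite{Lovasz}; see also \cite{FLS}. Our positive state sum is a reflection positive
ferromagnet in the sense of \cite{FILS}, and our real Euler number resembles the charge
of a graph manifold \cite{BS}. Passing from $\C$ to a finite field is the method of Ax
and Grothendieck \cite{Serre}. Finite quotients and hyperbolic volume have been related
in another way by Liu \cite{Liu}, and recent preprints of Xu \cite{Xu} and Hou
\cite{Hou} establish profinite rigidity among lattices in $\mathrm{PSL}_2(\C)$; we use
none of these results.

The deepest results we quote are Thurston's hyperbolization theorem for Haken manifolds
and the volume form of Mostow rigidity. Perelman's work is not needed. On the other
hand, our function $c$ is not explicit, and we do not recover the cusped volume
inequality of \cite{CFW}.

\section{Universal pairings}

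\subsection{Balanced lists}

A \emph{pair} $(A,B)$ consists of two elements of some $\Mdot(S)$. It has four
\emph{gluings} $CD$, where $C,D\in\{A,B\}$. Note that $\overline{CD}=DC$. A finite list
of pairs, with repetitions allowed, is \emph{balanced} if the manifolds $AA$ and $BB$
are the same as the manifolds $AB$ and $BA$, counted with multiplicity over the whole
list. This is the hypothesis of Theorem B. Deleting pairs with $A=B$ leaves a list
balanced.

For a numerical invariant $f$ of the gluings, put
\[
\Delta f(A,B)=f(AA)+f(BB)-f(AB)-f(BA).
\]
These numbers add up to zero over a balanced list. Hence:
\begin{quote}
\emph{If $\Delta f\ge0$ on every pair of a balanced list, or $\Delta f\le 0$ on every
pair, then $\Delta f=0$ on every pair.}
\end{quote}
We refer to this step as \emph{counting $f$}. In the typical case, $f(CD)$ is the inner
product of vectors $z_C$ and $z_D$. Then $\Delta f=\|z_A-z_B\|^2$, and counting $f$
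gives $z_A=z_B$.

\begin{lemma}\label{components}
Suppose that, over some list, the disjoint union of all $AA$ and $BB$ is diffeomorphic
to the disjoint union of all $AB$ and $BA$. Then in each pair the components of $A$ and
$B$ that meet $S$ can be matched so that matched components have the same boundary. The
matched components form a balanced list.
\end{lemma}

\begin{proof}
A closed component of $A$ or $B$ contributes itself and its mirror image to each union,
and can be ignored. A component of $AB$ made of $p$ components of $A$ and $q$ of $B$
accounts for two components of the second union and $p+q\ge2$ of the first. So $p=q=1$
always. The gluings of the matched pairs are then the components of the two unions.
\end{proof}

\subsection{Complexity and diagonal dominance}

\begin{proof}[Proof of Theorem A and the inequality, assuming Theorem B]
Work in the rational vector space with basis $\Mdot$. The nonempty positive
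combinations of the vectors $AA+BB-AB-BA$ with $A\ne B$ form a convex cone. It does not
contain $0$, by Theorem B and clearing denominators. By Zorn's lemma it lies in a
maximal convex cone not containing $0$. Such a cone contains one of $\pm w$ for each
$w\neq0$, so it is the positive cone of a total order. Define $c(M)=M+\overline M$. For
$A\ne B$,
\[
c(AA)+c(BB)-2c(AB)=2(AA+BB-AB-BA)>0,
\]
which implies the topological Cauchy--Schwarz inequality.

Now let $v=\sum a_iA_i$ with the $A_i$ distinct and the $a_i$ nonzero. Choose $i$ to
maximize $c(A_iA_i)$. No $A_jA_k$ with $j\ne k$ equals $A_iA_i$. So the coefficient of
$A_iA_i$ in $\langle v,v\rangle$ is a nonempty sum of terms $|a_j|^2$.
\end{proof}

\subsection{Overview}

It remains to prove Theorem B. In \S\ref{prime} we reduce to irreducible manifolds with
incompressible boundary. In \S\ref{seifert} we show that doubling the JSJ decomposition
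of $AB$ gives the JSJ decompositions of $AA$ and $BB$. In \S\ref{hyperbolic} we show
that each hyperbolic piece cut by $S$ is symmetric about $S$. In \S\ref{assembly} we
match the remaining pieces and their gluing maps.

\section{Prime decomposition}\label{prime}

The following case of Theorem B is proved in \S\S\ref{seifert}--\ref{assembly}.

\begin{proposition}[Irreducible case]\label{irreducible}
Consider a balanced list of pairs of connected irreducible manifolds, other than balls,
with nonempty incompressible boundary. Then $A=B$ for every pair.
\end{proposition}

To reduce to it we first match compressions, by the argument of \cite{CFW}.

\begin{lemma}\label{compressions}
In a balanced list of pairs of connected manifolds with nonempty boundary, a loop in
$S$ is null-homotopic in $A$ if and only if it is null-homotopic in $B$.
\end{lemma}

\begin{proof}
Let $G$ be a finite group and $f(M)=|\Hom(\pi_1M,G)|$. Choose a set $P$ with one point
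in each component of $S$. For a flat $G$-bundle $\sigma$ on $S$, trivialized over $P$,
let $z_A(\sigma)$ be the number of its extensions to $A$. By van Kampen's theorem,
\[
|G|^{|P|-1}f(CD)=\sum_\sigma z_C(\sigma)z_D(\sigma).
\]
Counting $f$ gives $z_A=z_B$.

Suppose a loop $\gamma$ in $S$ is essential in $B$. It lies in a prime summand of $B$
with boundary. This summand is Haken, so its fundamental group is residually finite
\cite{Hempel}, and this group is a retract of $\pi_1B$. Thus, for some $G$, there is a
flat bundle on $B$ with nontrivial holonomy around $\gamma$. Its restriction to $S$
extends over $A$, so $\gamma$ is essential in $A$. The converse is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem B, assuming Proposition \ref{irreducible}]
Suppose first that all $A$ and $B$ are connected and have nonempty boundary. Cut $A$
along disjoint disks to get a manifold $A'$ with incompressible boundary $S'$. By
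Lemma \ref{compressions} and Dehn's lemma, the same curves bound disjoint disks in $B$.
Cutting along those gives $B'$, also with boundary $S'$. A loop in $S'$ can be pushed
off the disks into $S$, and cutting along disks is injective on fundamental groups. So
the lemma shows that $S'$ is incompressible in $B'$ as well.

Let $A^*$ be the disjoint union of the prime summands of $A'$ that have boundary, and
define $B^*$ likewise. Their components are irreducible, with incompressible boundary.
A sphere in $S'$ bounds a ball in both. The prime summands of $AB$, other than
$S^1\times S^2$, are the components of $A^*B^*$ other than $S^3$, together with the
closed irreducible prime summands of $A'$ and $\overline{B'}$. The same holds for the
other gluings. The closed summands of $A'$ and $B'$ contribute equally to the two sides
of the balance. By uniqueness of prime decomposition, the pairs $(A^*,B^*)$ therefore
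satisfy the hypothesis of Lemma \ref{components}. That lemma and
Proposition \ref{irreducible} give $A^*=B^*$.

Reattach to $A^*$ the $1$-handles dual to the disks, and let $E$ be the connected sum of
the resulting components. Then $A=E\#N_A$ and $B=E\#N_B$, with $N_A$ and $N_B$ closed.
Assign a nonzero complex number $u(X)$ to each closed prime $X$, with
$u(\overline X)=\overline{u(X)}$, and with $u(X)>0$ when $X=\overline X$. Extend $u$
multiplicatively over connected sums. Since $EE$ is its own mirror image, $u(EE)>0$, and
\[
\Delta u=u(EE)\,|u(N_A)-u(N_B)|^2 .
\]
Counting $u$ gives $u(N_A)=u(N_B)$ for every such $u$. Hence $N_A=N_B$ and $A=B$.

For a general balanced list, Lemma \ref{components} and the connected case give
$A=E\sqcup N_A$ and $B=E\sqcup N_B$, with $N_A$ and $N_B$ closed. Repeat the last
argument with components in place of prime summands.
\end{proof}

\section{Seifert fibered factors}\label{seifert}

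From now on we fix a list as in Proposition \ref{irreducible}. All its gluings are
Haken. The classical facts used in this section can be found in \cite{Hatcher,AFW}.

\subsection{Exceptional cases}

Let $K$ be the orientable twisted $I$-bundle over the Klein bottle. Among the manifolds
allowed in Proposition \ref{irreducible}, only $T^2\times I$ and $K$ have virtually
solvable fundamental group.

\begin{lemma}\label{solvable}
If $A$ or $B$ is $T^2\times I$ or $K$, then $A=B$.
\end{lemma}

\begin{proof}
Count the gluings with abelian fundamental group. The double $AA$ is one of them
exactly when $A$ is $T^2\times I$. The gluing $AB$ is one exactly when both halves are
$T^2\times I$ and the monodromy is trivial, that is, $A=B$. So $\Delta\ge0$, and
$\Delta=0$ only if $A=B$ or neither half is $T^2\times I$.

Delete the pairs with $A=B$, and count the gluings whose group has an abelian subgroup
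of index at most two. Now $AA$ is one of them exactly when $A$ is $K$. If $AB$ is one,
then both halves are copies of $K$, and $\pi_1(AB)$ acts on its normal subgroup
$\pi_1S$ through a group of order two. So $A$ and $B$ define the same involution of
$\pi_1S$. Its eigenlines determine the identification of $S$ with $\partial K$ up to
$\pm1$, and $-1$ extends over $K$. Thus $A=B$, and we conclude as before.
\end{proof}

We delete these pairs. No gluing that remains has virtually solvable fundamental group.

\subsection{Classification and conventions}

\begin{theorem}[Jaco--Shalen, Johannson, Thurston \cite{JS,Johannson,Morgan}]
\label{JSJ}
Let $N$ be Haken, with boundary a possibly empty union of incompressible tori. There is
a finite family of disjoint incompressible tori cutting $N$ into pieces that are Seifert
fibered or hyperbolic of finite volume. A minimal such family, the \emph{JSJ family},
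is unique up to isotopy.
\end{theorem}

Suppose $\pi_1N$ is not virtually solvable. Then a Seifert piece of the JSJ
decomposition is either $K$, or has a base orbifold of negative Euler characteristic and
a unique fibration up to isotopy. The manifold $K$ has two fibrations, over a M\"obius
band and over a disk with two cone points; we call the second \emph{standard}. An
essential two-sided surface in a Seifert piece is isotopic to a union of fibers or to a
surface transverse to the fibers \cite{Waldhausen}. In $K$ it is a union of fibers for
one of the two fibrations.

Let $x(N)\ge0$ be minus the total Euler characteristic of the base orbifolds of the
Seifert pieces. Let $\kappa(N)$ be the total number of cusps of the hyperbolic pieces.
Both are additive when $N$ is cut along incompressible tori. Indeed, the JSJ family of
$N$ is obtained from these tori and the JSJ families of the parts by deleting tori, and
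the deletions only merge Seifert pieces or absorb collars.

\subsection{Doubling the decomposition}

Let $\T$ be the JSJ family of $AB$. No two torus components of $S$ are parallel, since
neither half is $T^2\times I$. Isotope $\T$ so that each torus isotopic to a component of
$S$ coincides with it, and the others meet $S$ transversely in as few circles as
possible. Call a torus \emph{cut} if it meets $S$ in circles, and a piece \emph{cut} if
$S$ meets its interior. By minimality, $S$ divides the cut tori into annuli that are
essential in $A$ or $B$, and it meets each cut piece $X$ in an essential surface
$\Sigma$.

Let $X_A$ and $X_B$ be the closures of the parts of the interior of $X$ in $A$ and $B$.
Expressions such as $X_AX_B$ and $X_A=X_B$ refer to gluing along $\Sigma$ and to
diffeomorphism rel $\Sigma$. A cut Seifert piece is \emph{vertical} if $\Sigma$ is a
union of fibers, and \emph{horizontal} if $\Sigma$ is transverse to them. We fiber a cut
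copy of $K$ so that it is vertical.

Doubling $\T\cap A$ gives a family $\T_A$ of incompressible tori in $AA$. It cuts $AA$
into the manifolds $X_AX_A$ and two copies of each uncut piece in $A$. Define $\T_B$
likewise. Uncut pieces contribute nothing to the defects $\Delta$ below.

\begin{proposition}\label{aligned}
For every pair in the list the following hold.
\begin{enumerate}
\item $\T_A$ and $\T_B$ are the JSJ families of $AA$ and $BB$.
\item A cut torus meets $S$ in two circles, and the pieces on its two sides are not both
vertical. A torus of $\T$ contained in $S$ has hyperbolic pieces on both sides.
\item The halves of a cut piece $X$ are connected. Their doubles are hyperbolic if $X$
is hyperbolic, and Seifert fibered otherwise.
\item If $X$ is horizontal, then $X_A=X_B$. If $X$ is vertical, the bases of $X$, $X_A$
and $X_B$ are all orientable or all nonorientable.
\end{enumerate}
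\end{proposition}

\begin{proof}
\emph{Count $x$.} A vertical piece contributes $0$ to $\Delta x$, because its base is
cut along arcs and circles and then doubled. A hyperbolic piece contributes
$x(X_AX_A)+x(X_BX_B)\ge0$. Suppose $X$ is horizontal and a regular fiber meets $\Sigma$
in $n$ points. Every closed curve meets $S$ an even number of times, so $n\ge2$. The
halves are $I$-bundles, and each double is a circle bundle with
$x=-\chi(\Sigma)/2=n\,x(X)/2$. So $X$ contributes $(n-2)x(X)$, and $x(X)>0$.

It follows that the doubled halves of hyperbolic pieces have $x=0$, and that $n=2$ for
horizontal pieces. A horizontal piece thus has no singular fibers, since one would meet
$S$ just once. Each fiber consists of an arc in $X_A$ and an arc in $X_B$. Exchanging
these arcs shows $X_A=X_B$. Each boundary torus of $X$ meets $S$ in two circles.

\emph{Count $\kappa$.} Only hyperbolic $X$ contribute. Let $N$ be a component of
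$X_AX_A$ or $X_BX_B$. It contains a component of $\Sigma$, which is incompressible and
has negative Euler characteristic, so $\pi_1N$ is not virtually solvable. As $x(N)=0$,
the Seifert pieces of $N$ are copies of $K$, each attached to a hyperbolic piece. Hence
$\kappa(N)$ is at least the number of boundary tori of $N$, with equality only if $N$ is
hyperbolic. An uncut boundary torus of $X$ gives two boundary tori of the doubles, and
one meeting $S$ in $2k$ circles gives $2k$. So $\Delta\kappa\ge0$. Therefore each $N$ is
hyperbolic, and $k=1$ always.

A cut torus cannot have vertical pieces on both sides, for their fibers would match. So
every cut torus meets $S$ in two circles.

\emph{Count JSJ tori.} We now have $|\T_A|+|\T_B|=2|\T|$, and $\T_A,\T_B$ cut the
doubles into Seifert and hyperbolic pieces. By Theorem \ref{JSJ} they contain the JSJ
families. So $\Delta\le0$, and equality gives (1). A torus in $S$ with a Seifert piece
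on one side could be deleted from $\T_A$ or $\T_B$. This completes (2).

\emph{Count JSJ pieces.} If the halves of $X$ have $p$ and $q$ components, then $X$
contributes $p+q-2\ge0$. This gives (3).

In a cut copy of $K$, the surface $\Sigma$ is now one separating annulus, so the
fibration is the standard one. A doubled base is never a M\"obius band. So we may use
the standard fibration on every copy of $K$ in all four gluings.

\emph{Count Seifert pieces with orientable base.} Horizontal pieces contribute $0$. If
a vertical piece has orientable base, so do both doubles. Hence $\Delta\ge0$, and
equality completes (4).
\end{proof}

\section{Hyperbolic factors}\label{hyperbolic}

\begin{proposition}\label{reflection}
If $X$ is a cut hyperbolic piece, then $X_A=X_B$.
\end{proposition}

Take the pairs $(X_A,X_B)$ for all cut hyperbolic pieces in the list. By
Proposition \ref{aligned} and the uniqueness in Theorem \ref{JSJ}, they form a balanced
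list for gluing along $\Sigma$. In this section only, we call these pairs $(A,B)$. Their
halves are connected and their gluings are hyperbolic. Each cusp of a gluing meets
$\Sigma$ in two circles or not at all.

Since $AA$ is hyperbolic, Thurston's theorem \cite{Morgan} gives $A$ a complete
hyperbolic metric of finite volume with totally geodesic boundary $\Sigma$; the rest of
$\partial A$ lies at the cusps. The double of this metric is the metric of $AA$. The
same holds for $B$. We match the boundaries, then the cusps, then the interiors.

\subsection{Volumes of representations}

For a hyperbolic $3$-manifold $Y$ of finite volume, each representation
$\rho\colon\pi_1Y\to\mathrm{PGL}_2(\C)$ has a signed volume $\vol(\rho)$
\cite{Dunfield,Francaviglia}.

\begin{theorem}[Volume rigidity \cite{Dunfield,Francaviglia,FK}]\label{rigidity}
We have $|\vol(\rho)|\le\vol(Y)$. Equality holds if and only if $\rho$ is conjugate, by
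an isometry of $\HH^3$, to the holonomy of $Y$.
\end{theorem}

Let $G=\mathrm{PGL}_2$, acting by conjugation on the variety $\N$ of nonzero nilpotent
$2\times2$ matrices. A point of $\N(\C)$ determines a horosphere in $\HH^3$, and is fixed
by the parabolic elements with the same center. Choose a finite set $P\subset\Sigma$
meeting each component, of the same cardinality for all pairs in the list.

Let $Y$ be $\Sigma$, $A$, $B$ or a gluing. Define $R(Y)$ to be the set of isomorphism
classes of flat $G$-bundles on $Y$, trivialized over $P$, with a flat section of the
associated $\N$-bundle over the part of $\partial Y$ at the cusps. This is a variety,
defined by polynomial equations and inequations over $\Z$. Over any field,
\begin{equation}\label{fibreproduct}
R(CD)=R(C)\times_{R(\Sigma)}R(D).
\end{equation}
A diffeomorphism between two gluings can be isotoped to match their sets $P$. It then
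induces an isomorphism of varieties, defined over $\Z$.

The volume of a complex point of $R(CD)$ can be computed as follows. Triangulate $CD$
and cone off each boundary torus. Choose a point of the $\N$-bundle over each vertex,
using the flat sections at the cone points. Each tetrahedron then determines an ideal
tetrahedron with a horosphere at each vertex. Add up the signed volumes.

\begin{lemma}\label{volume}
The function $\vol$ on $R(CD)(\C)$ takes finitely many values, and its level sets
$R^v(CD)$ are Zariski closed. If $\rho,\rho',\rho''$, each in $R(A)(\C)$ or $R(B)(\C)$,
have the same restriction to $\Sigma$, then
\begin{equation}\label{cocycle}
\vol(\rho,\rho')+\vol(\rho',\rho'')=\vol(\rho,\rho'').
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is well known; compare \cite{NZ}. Along a smooth path in $R(CD)$ we
can locally make smooth choices at the vertices so that each tetrahedron has four
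distinct ideal vertices. Schl\"afli's formula for an ideal tetrahedron \cite{Milnor}
reads $d\vol=-\frac12\sum\ell_e\,d\theta_e$. Here $\ell_e$ is the signed distance between
the horospheres at the ends of the edge $e$, and $\theta_e$ is the signed dihedral
angle. The angles around an edge of the triangulation add up to a multiple of $2\pi$, so
the total derivative vanishes. Hence $\vol$ is constant on each irreducible component.

For \eqref{cocycle}, triangulate $A$ and $B$ compatibly along $\Sigma$, and fix the
choices at the vertices of $\Sigma$. The tetrahedra and cones on one side contribute a
number $h(\rho)$, and $\vol(\rho,\rho')=h(\rho)-h(\rho')$.
\end{proof}

\begin{lemma}\label{boundary}
The metrics that $A$ and $B$ induce on $\Sigma$ agree up to isotopy.
\end{lemma}

\begin{proof}
Fix a pair. The holonomy of $AA$ gives a point $\rho_0\in R^{v_0}(AA)$, where
$v_0=\vol(AA)$. Let $\sigma_0$ be its restriction to $\Sigma$. We claim that some point
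of $R^{v_0}(BB)$ also restricts to $\sigma_0$.

Suppose not. Then the following hold over $\C$.
\begin{enumerate}
\item For each gluing in the list, the subvarieties $R^v$ partition $R$.
\item The isomorphisms of varieties given by the balance preserve each $R^v$.
\item The identity \eqref{cocycle} holds for each pair in the list.
\item No point of $R^{v_0}(BB)$ restricts to $\sigma_0$.
\end{enumerate}
Each says that finitely many systems of polynomial equations and inequations have no
solution. By the Nullstellensatz, this is certified by finitely many polynomial
identities. Choose a finitely generated ring $\Lambda\subset\C$ over which the $R^v$,
these identities and the point $\rho_0$ are defined. The quotient $F$ of $\Lambda$ by a
maximal ideal is a finite field, and (1)--(4) remain true for $F$-points. In particular,
an $F$-point of a gluing has a real volume, namely the label $v$ of the subvariety
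containing it.

For $t\in\R$, let $f_t(CD)$ be the sum of $e^{it\vol}$ over $R(CD)(F)$. By (2) we may
count $f_t$. Fix $\sigma\in R(\Sigma)(F)$. By (3), there is a real function $h$ on the
points of $R(A)(F)\sqcup R(B)(F)$ over $\sigma$ with
$\vol(\rho,\rho')=h(\rho)-h(\rho')$. Put
\[
z_C(\sigma)=\sum_{\rho\in R(C)(F),\ \rho|_\Sigma=\sigma}e^{ith(\rho)} .
\]
By \eqref{fibreproduct}, $f_t(CD)=\sum_\sigma z_C(\sigma)\overline{z_D(\sigma)}$. So
$z_A=z_B$ for all $t$. This means that, over each $\sigma$, the function $h$ takes the
same values for $A$ as for $B$. Over the reduction of $\sigma_0$, the reduction of
$\rho_0$ provides two values for $A$ that differ by $v_0$. The same two values occur for
$B$, contradicting (4). This proves the claim.

Theorem \ref{rigidity} now gives $\vol(AA)\le\vol(BB)$, and by symmetry these are equal.
So the representation in the claim is conjugate to the holonomy of $BB$. Thus the
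Fuchsian representations of each component of $\Sigma$ coming from $A$ and $B$ are
conjugate, and the two metrics are isotopic.
\end{proof}

\subsection{Isometric gluing}

After an isotopy the two metrics on $\Sigma$ are equal. By Mostow--Prasad rigidity, the
hyperbolic metrics of all four gluings are then obtained by gluing those of $A$ and $B$.
We will use closed geodesics as in \cite{CFW}. A cut cusp contains arbitrarily short
arcs from $\Sigma$ to itself, so we deal with the cusps first.

\begin{lemma}\label{cusps}
Near each cut cusp, the identity of $\Sigma$ extends to an isometry from $A$ to $B$.
\end{lemma}

\begin{proof}
Let $\eta$ be Dedekind's function. For $\tau=\xi+iy$ in the upper half-plane put
\[
g(\tau)=-\log\bigl(y\,|\eta(\tau)|^4\bigr)
=-\log y+\frac{\pi y}{3}-4\sum_{n\ge1}\log|1-e^{2\pi in\tau}| .
\]
This function is invariant under $\mathrm{SL}_2(\Z)$ and under $\tau\mapsto-\bar\tau$.
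The series shows that $g(iy)$ is strictly convex in $y$. It also shows that
$g(\xi+iy)\le g(iy)$, with equality only for $\xi\in\Z$.

A cross-section of a cut cusp consists of a flat annulus in $A$ and one in $B$, with the
same boundary circles. Scale them to have circumference $1$, and let their widths be $a$
and $b$. The two perpendicular projections from one circle to the other differ by a
rotation $\xi\in\R/\Z$. The cusp has modulus $2ia$ in $AA$, $2ib$ in $BB$, and
$\pm\xi+i(a+b)$ in $AB$ and $BA$. Count the sum of $g$ over all cusps. Uncut cusps
cancel, and a cut cusp contributes
\[
g(2ia)+g(2ib)-2g(\xi+i(a+b))\ge0 .
\]
Equality forces $a=b$ and $\xi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reflection}]
By an \emph{arc} we mean an oriented geodesic segment in $A$ or $B$ that meets $\Sigma$
exactly at its endpoints. Its \emph{trace} consists of its endpoints, its initial
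direction, its length, and parallel transport along it. Here we identify the tangent
space at $p\in\Sigma$ with $T_p\Sigma\oplus\R$, using the inward normal. An arc is
determined by its trace. Call a trace \emph{unmatched} if it occurs in just one of $A$
and $B$.

The universal covers of $A$ and $B$ are convex regions in $\HH^3$ bounded by planes that
cover components of $\Sigma$. A lifted arc joins two such planes. Its trace determines
the two planes and their projections to $\Sigma$, up to an isometry of $\HH^3$. By
convexity, if one arc between two planes is matched, then all are. Two boundary planes
that are asymptotic meet at a cut cusp, so their arcs are matched by Lemma \ref{cusps}.
For any other two, the unique shortest arc is the common perpendicular. Perpendicular
arcs double to closed geodesics, so only finitely many are shorter than a given bound.

Suppose there is an unmatched trace somewhere in the list. Then there is a least length
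$\ell$ of such a trace, and the unmatched traces of length $\ell$ are perpendicular to
$\Sigma$. Let $f$ be the number of oriented closed geodesics of length $2\ell$ with
trivial rotation. Those that do not cross $\Sigma$ cancel in $\Delta f$. One that
crosses $\Sigma$ in $CD$ is a cyclic sequence of traces
$\alpha_1,\beta_1,\dots,\alpha_k,\beta_k$ that fit together, with the $\alpha_i$
occurring in $C$ and the $\beta_i$ in $D$. The sequence determines the length and the
rotation. Let $1_C(\alpha)$ be $1$ if all the $\alpha_i$ occur in $C$, and $0$
otherwise. Then
\[
\Delta f=\sum\bigl(1_A(\alpha)-1_B(\alpha)\bigr)\bigl(1_A(\beta)-1_B(\beta)\bigr),
\]
summed over sequences of length $2\ell$ with trivial rotation. A nonzero term needs an
unmatched $\alpha_i$ and an unmatched $\beta_j$. So $k=1$, and both arcs are
perpendicular of length $\ell$. As the rotation is trivial, $\beta_1$ is the reverse of
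$\alpha_1$, and the term equals $1$. Every unmatched trace of length $\ell$ gives such a
term. Thus $\Delta f\ge0$ for all pairs and $\Delta f>0$ for some, a contradiction.

So all traces are matched. Place the universal covers of $A$ and $B$ on the same side of
a common boundary plane, with the same projection of that plane to $\Sigma$. Every other
boundary plane is joined to this one by an arc. Hence the two regions coincide, and so
do the projections of their boundaries to $\Sigma$. In each case the deck group consists
of all isometries of the region that preserve this projection. Therefore $A$ and $B$ are
isometric rel $\Sigma$.
\end{proof}

\section{Assembly}\label{assembly}

We return to the notation of \S\ref{seifert}. Each cut piece $X$ that is not vertical is
now known to be a double. Let $r$ be its reflection in $\Sigma$, an isometry when $X$ is
hyperbolic. Using $r$, we identify $X$ with $X_AX_A$ and $X_BX_B$.

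\subsection{Gluing along tori}

Each side of a JSJ torus $T$ defines a quadratic form on $H_1(T;\R)$. On a hyperbolic
side, take squared length in the cusp cross-section of area $1$. On a Seifert side, take
the square of the intersection number with the fiber. Let $q_T$ be the sum of the two
forms. It is positive definite, since fibers do not match across $T$, and it is
preserved by diffeomorphisms of the closed manifold. The form coming from a given side
of an uncut torus is the same in every gluing in which that side appears.

\begin{lemma}\label{shear}
If $T\subset S$, its two sides define the same form. If $T$ is cut and neither side is
vertical, the two reflections give the same map $T\cap A\to T\cap B$, up to isotopy rel
boundary.
\end{lemma}

\begin{proof}
Count $\sum_T\det q_T$. Tori disjoint from $S$ cancel. If $T\subset S$, its two forms
$q,q'$ have determinant $1$. The doubles give $\det 2q=\det2q'=4$, whereas
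$\det(q+q')\ge4$, with equality only for $q=q'$.

For a cut torus choose a basis $m,l$ of $H_1(T;\Z)$, with $m$ the class of a circle of
$S\cap T$. On a side that is not vertical, $r$ fixes $m$ and reverses a class
$l+\theta m$. The form of that side is invariant under $r$, so it is
\[
am+bl\longmapsto\alpha(a-\theta b)^2+\beta b^2,\qquad\alpha>0 .
\]
On a vertical side the same formula holds with $\alpha=0$ and $\beta=1$. Using primes
for the second side,
\[
\det q_T=(\alpha+\alpha')(\beta+\beta')+\alpha\alpha'(\theta-\theta')^2 .
\]
In the doubles the first term is the same and the second vanishes. So all contributions
to $\Delta$ are at most $0$, and hence all are $0$. When neither side is vertical this
gives $\theta=\theta'$. The two maps of annuli differ by $\theta-\theta'$ Dehn twists.
\end{proof}

Thus each cut torus has a well defined reflection $r$. It preserves $q_T$, and it
identifies $(T,q_T)$ with the corresponding tori of $AA$ and $BB$.

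\subsection{Seifert invariants}

A Seifert fibered manifold with a section over each boundary circle of its base has a
rational Euler number. Changing a section by $k$ fibers changes this number by $k$, so
the definition extends to real homology classes of sections. For a JSJ piece $X$, let
$e(X)\in\R$ be the Euler number for the real sections that are $q_T$-orthogonal to the
fibers. The \emph{data} of $X$ are the number $e(X)$, the Euler characteristic of the
surface $Q$ underlying its base, and the invariants in $\Q/\Z$ of its singular fibers.
Reversing orientation negates the first and the last.

We use the classification of Seifert fibrations \cite[\S2.1]{Hatcher} in its relative
form. It follows from the classification of surfaces, and of circle bundles by their
relative Euler class.

\begin{theorem}\label{classification}
Let $X$ and $X'$ be connected oriented Seifert fibered manifolds with the same singular
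fiber invariants. Suppose their base surfaces have the same Euler characteristic, and
are both orientable or both nonorientable. Let $\phi\colon\partial X\to\partial X'$ be a
diffeomorphism preserving orientation and fibers. If the bases are orientable, suppose
that $\phi$ respects chosen coherent orientations of the fibers of $X$ and $X'$. If the
Euler numbers agree for sections that correspond under $\phi$, then $\phi$ extends to a
diffeomorphism $X\to X'$.
\end{theorem}

Let $X$ be a vertical piece. The boundary tori of $X_A$ that meet $\Sigma$ are
identified with those of $X_B$, by the identity on $\Sigma$ and by $r$ on the remaining
annuli. We may take this identification to preserve fibers. Choose corresponding
sections on these tori, and orthogonal real sections on the others. This defines the
data of $X_A$ and $X_B$.

\begin{lemma}\label{data}
The halves $X_A$ and $X_B$ of a vertical piece have the same data.
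\end{lemma}

\begin{proof}
On a cut torus, the two arcs of the chosen sections form a class reversed by $r$. This
class is orthogonal to the fiber, which $r$ fixes. Hence $e(X_CX_D)=e(X_C)-e(X_D)$.
Choose $a>0$, $t\in\R$, and complex numbers $u(\omega)$ for $\omega\in\Q/\Z$ with
$u(-\omega)=\overline{u(\omega)}$. Put
\[
z(X)=a^{\chi(Q)}\,e^{ite(X)}\prod u(\omega),
\]
where the product runs over the invariants of the singular fibers. Count the sum of $z$
over the Seifert pieces. Uncut and horizontal pieces cancel. If $X$ is vertical and
$\Sigma$ contains $k$ annuli, then $z(X_CX_D)=a^{-k}z(X_C)\overline{z(X_D)}$. So
$z(X_A)=z(X_B)$ for all values of the parameters.
\end{proof}

\subsection{Graphs for JSJ decompositions}

We encode each gluing by a finite labeled graph. Its vertices, called \emph{marks}, are
points in Riemannian manifolds attached to the pieces and tori. The choices below are
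made once for each isometry type, regardless of orientation.
\begin{itemize}
\item For a hyperbolic piece $X$, take disjoint cusp neighborhoods whose union is
invariant under all isometries. The marks are a finite set of points in these
neighborhoods, at least one in each, on which the isometry group acts freely.
\item For a torus $T$, the marks are a finite spanning subset of the Euclidean plane
$(H_1(T;\R),q_T)$, on which the isometry group of the lattice $H_1(T;\Z)$ acts freely.
\item For a Seifert piece with orientable base, the marks are the two coherent
orientations of the fibers, regarded as the points $\pm1$ of a line. If the base is
nonorientable there is a single mark.
\end{itemize}
An ordered pair of marks $(u,v)$, possibly equal, has a \emph{label} $\lambda(u,v)$ as
follows.
\begin{enumerate}
\item For marks of one hyperbolic piece $X$: the oriented isometry class of $(X,u,v)$.
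\item For marks of one torus $T$: the isomorphism class of $(H_1(T;\Z),q_T,u,v)$.
\item For marks of one Seifert piece: its data, whether its base is orientable, and
whether $u=v$.
\item For $u$ in a cusp of a hyperbolic piece $X$, and $v$ a mark of the torus at that
cusp: the oriented isometry class of $(X,u,v)$, with $v$ a homology class of the cusp.
\item For $u$ a mark of a Seifert piece $X$, and $v$ a mark of an adjacent torus $T$:
the isomorphism class of $(H_1(T;\Z),q_T,v)$ together with the boundary orientation from
$X$ and the class of the fiber. The fiber is oriented by $u$, or taken up to sign if the
base is nonorientable. If $X$ lies on both sides of $T$, both sides are recorded.
\end{enumerate}
All other labels are \emph{blank}. Up to isomorphism, this graph is an invariant of the
oriented manifold. Reversing orientation acts on labels by an involution
$\lambda\mapsto\bar\lambda$, which we call conjugation.

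Now fix a pair $(A,B)$. In the graph of $AB$, let $W_0$ consist of the marks of tori
contained in $S$, of vertical pieces, and of horizontal pieces with nonorientable base.
On each other cut piece or cut torus, $r$ acts as a reflection of the space carrying the
marks, and fixes no mark. Let $W$ consist of the marks on one side of each of these
mirrors: the side $X_A$ for a hyperbolic piece, and either side otherwise.

Let $V_A$ consist of $W_0$, $W$, and the marks of the remaining pieces and tori in $A$.
Define $V_B$ in the same way using $rW$, and give it the labels it has in $BA$. We
identify $rW$ with $W$ through $r$, so that $V_A$ and $V_B$ both contain $W_0\cup W$.

A nonblank label between $V_A\setminus W_0$ and $V_B\setminus W_0$ must join $W$ to $rW$.
This is because horizontal pieces have only cut boundary tori, and the marks in an uncut
cusp all lie on one side of the mirror. Together with Proposition \ref{aligned} and
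Lemmas \ref{shear} and \ref{data}, this gives the following description.
\begin{quote}
$(*)$\ \emph{The graph of $CD$ is obtained from $V_C$ and a conjugated copy of $V_D$ by
identifying the two copies of $W_0$ and adding labels between the two copies of $W$. The
added labels and the labels within $W_0$ do not depend on $C$ and $D$. Exchanging the
two copies of $W$, while fixing $W_0$, conjugates them.}
\end{quote}

\subsection{Graph positivity}

\begin{lemma}\label{graphs}
For every pair there is a bijection $V_A\to V_B$ that preserves labels and is the
identity on $W_0\cup W$.
\end{lemma}

\begin{proof}
Fix a finite set $\Gamma$ of colors, larger than every $V_A$. For each nonblank label
$\lambda$ occurring in the list and all $i,j\in\Gamma$, choose a complex weight
$w(\lambda,i,j)$, subject to $w(\bar\lambda,i,j)=\overline{w(\lambda,i,j)}$. Blank
labels have weight $1$. Define
\[
f(M)=\sum_{s\colon\{\text{marks}\}\to\Gamma}\ \prod_{(u,v)}
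w\bigl(\lambda(u,v),s(u),s(v)\bigr).
\]
Given colorings $s_0$ of $W_0$ and $s$ of $W$, let $z_C(s_0,s)$ be the corresponding sum
over their extensions to $V_C$, omitting the factors with $u,v\in W_0$. By $(*)$,
\begin{equation}\label{statesum}
f(CD)=\sum_{s_0}\sum_{s,s'}H_{s_0}(s,s')\,z_C(s_0,s)\,\overline{z_D(s_0,s')} .
\end{equation}
Here $H_{s_0}$ collects the factors from $W_0$ and from the added labels. It is a
Hermitian matrix, independent of $C$ and $D$.

We find weights for which every $H_{s_0}$ is positive definite. For marks $u,v$ of the
same piece or torus, the label determines their distance $d(u,v)$. Put
$J(u,v)=\exp(-\mu\sqrt{d(u,v)})$, where $\mu$ is large, and put $J(u,v)=0$ for other
pairs. Give $(u,v)$ the weight $e^{J(u,v)}$ if the two colors agree, and $1$ otherwise.
Up to a positive constant,
\begin{equation}\label{kernel}
H_{s_0}(s,s')=\exp\Bigl(2\sum_{u,v\in W}J(u,rv)\,\delta_{s(u),s'(v)}\Bigr).
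\end{equation}

Let $u,v\in W$ lie in the same space, at distances $h(u),h(v)$ from the mirror. A path
from $u$ to $rv$ crosses the mirror, so $d(u,rv)\ge h(u)+h(v)$. If equality holds and
$h(u)=h(v)$, a shortest path meets the mirror orthogonally at its midpoint, and then
$u=v$. Since the square root is strictly concave,
\[
2\sqrt{d(u,rv)}>\sqrt{d(u,ru)}+\sqrt{d(v,rv)}\qquad\text{for }u\ne v .
\]
So the symmetric matrix $J(u,rv)$, rescaled to have unit diagonal, tends to the identity
as $\mu\to\infty$. For large $\mu$ it is positive definite. The exponent in
\eqref{kernel} is then an inner product between the indicator vectors of $s$ and $s'$ in
$\R^{W\times\Gamma}$. For distinct vectors $\xi_a$ in a Euclidean space, the matrix
$\exp\langle\xi_a,\xi_b\rangle$ is positive definite, being a rescaled Gaussian kernel.
Hence $H_{s_0}$ is positive definite.

The same is true for all weights near these, simultaneously for the finitely many pairs
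in the list. For such weights, counting $f$ in \eqref{statesum} gives $z_A=z_B$. Both
sides are polynomials in the weights, and the allowed weights form a real form of the
space of all complex weights. So $z_A=z_B$ as polynomials in independent variables
$w(\lambda,i,j)$.

Color $V_A$ injectively. The resulting monomial occurs in $z_A(s_0,s)$, where $s_0,s$ are
the restrictions of this coloring. So it also arises from a coloring of $V_B$ extending
$s_0$ and $s$. The label of $(u,u)$ is nonblank and records that the two marks are equal.
The variables with such labels show that $V_B$ uses each color of $V_A$ exactly once,
and no others. The remaining variables show that the bijection matching equal colors
preserves labels.
\end{proof}

\subsection{Assembling the diffeomorphism}

\begin{proof}[Proof of Proposition \ref{irreducible}]
Take the bijection of Lemma \ref{graphs}. Labels (1)--(3) show that it matches the uncut
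pieces of $A$ with those of $B$, and likewise the tori in their interiors.

Let $T$ be such a torus, and choose one of its marks. By label (2), an isometry of
lattices takes this mark to its image. The isometry is unique, because the action on
marks is free. By label (2) again, it takes every mark of $T$ to its image. Realize it by
a diffeomorphism of tori. In the same way, label (1) gives an orientation-preserving
isometry on each uncut hyperbolic piece of $A$.

On $S$ use the identity. On the halves of cut tori, of cut hyperbolic pieces and of
horizontal pieces, use $r$. These maps agree up to isotopy by Lemma \ref{shear}, and they
agree with the bijection because it fixes $W_0\cup W$. The marks of a torus span its
homology. So label (4) shows that the map on each hyperbolic piece or half agrees, up to
isotopy, with the maps on its uncut boundary tori.

There remain the uncut Seifert pieces and the halves of vertical pieces. The map is
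already defined on their boundaries. By label (5), we may take it to preserve boundary
orientations and fibers, and it respects coherent fiber orientations where these exist.
It preserves the forms $q_T$, and hence the orthogonal sections. The data and the
orientability of the bases agree, by label (3) for uncut pieces, and by
Lemma \ref{data} and Proposition \ref{aligned}(4) for vertical halves. So the map extends
by Theorem \ref{classification}.

After isotopies in collars of the tori and annuli, these maps fit together to give an
orientation-preserving diffeomorphism $A\to B$ that is the identity on $S$.
\end{proof}

This completes the proof of Theorem B, and with it the proofs of Theorem A and the
topological Cauchy--Schwarz inequality.

\end{document}
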